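\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sg}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\Tri}{\mathcal{T}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

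\begin{document}

\title[Reflectionless approximation of confining potentials]{Convergence and divergence of reflectionless approximations to confining potentials:\\ the critical growth $x^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1978 Thacker, Quigg and Rosner proposed to recover an even confining potential $V$ from its
energy levels $E_1<E_2<\cdots$ as the limit of the even $N$-soliton potentials $V_E$ which have
the bound states $E_1,\dots,E_N$ and a continuum starting at a threshold $E$ between $E_N$ and
$E_{N+1}$. We determine in what sense, and for which potentials, this limit exists. For every
locally integrable $V$ and every choice of thresholds, the primitives of $V_E$ converge, and the
mean of the two translates $V_E(x\pm\pi/(4\sqrt E))$ tends to $V$ almost everywhere, and locally
uniformly if $V$ is continuous. The potentials $V_E$ themselves need not converge. When the level
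spacing varies slowly, $V_E$ equals a partial Fourier integral of $V$ plus an explicit
oscillation, up to a smaller error. For locally H\"older continuous potentials that are regular at
infinity, it follows that the midpoint threshold of Thacker, Quigg and Rosner gives locally
uniform convergence if and only if $V(x)=o(x^4)$, and that the threshold $E=E_{N+1}$ of the
dressing method does so if and only if $V(x)=o(x^2)$. If $V(x)\ge cx^4$ at infinity for some
$c>0$, no choice of thresholds gives convergence, whatever the regularity of $V$. For the quartic
oscillator the midpoint error is
$(-1)^{N+1}4\pi^3\Gamma(1/4)^{-4}\,x\sin(2\sqrt E\,x)+o(1)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Reflectionless approximations and the convergence problem}
Throughout the paper an \emph{even confining potential} is a real even function
$V\in L^1_\loc(\R)$ with $V(x)\to+\infty$ as $|x|\to\infty$. The operator $-d^2/dx^2+V$ then has
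simple eigenvalues $E_1<E_2<\cdots\to\infty$, and we choose the zero of energy so that $E_1>0$.
The levels are alternately the Neumann and the Dirichlet eigenvalues of the half-line problem, so
they determine $V$ by the uniqueness theorem of Borg and Marchenko; see
\cite{GS-uniqueness}, and \cite{GrosseMartin} for the radial problem. Thacker, Quigg and Rosner
\cite{TQR1,TQR2}, who wanted to read off the force between heavy quarks from the quarkonium
spectrum, proposed an algebraic way of carrying out the reconstruction. Choose a
\emph{threshold} $E>E_1$, let $N=N(E)$ be the number of levels strictly below $E$, so that
$E_N<E\le E_{N+1}$, and put $\kappa_j:=\sqrt{E-E_j}$ and
\begin{equation}\label{eq:VE}
V_E:=E-2(\log\tau_E)'',\qquad
\tau_E(x):=\sum_{\sg\in\{\pm1\}^N}\ \prod_{1\le i<j\le N}(\kappa_i-\sg_i\sg_j\kappa_j)\,
\exp\Bigl(x\sum_{j=1}^N\sg_j\kappa_j\Bigr).
\end{equation}
This is the even reflectionless potential \cite{KayMoses} with the bound states $E_1,\dots,E_N$
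and the continuous spectrum $[E,\infty)$. Up to the constant $E$ it is a symmetric $N$-soliton of
the Korteweg--de Vries equation \cite{Hirota}. In the examples of \cite{TQR1} the best fit was
obtained with the \emph{midpoint rule} $E=\frac12(E_N+E_{N+1})$. The problem raised by these
examples is whether $V_E\to V$ as $N\to\infty$.

The closest earlier work is that of Schonfeld, Kwong, Rosner, Quigg and Thacker \cite{SKRQT}.
They expressed the values and slopes of the bound state wave functions at the origin as finite
products, showed that these converge to the corresponding infinite products for $V$, and used sum
rules at the origin for numerical studies of the convergence of the potential. A recent account
is given by Quigg \cite{Quigg}. To our knowledge the convergence of the functions $V_E$ has
remained undecided. Meanwhile the same potentials, usually with the \emph{dressing rule}
$E=E_{N+1}$, have become a standard device for designing wells with prescribed levels
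\cite{RGC,vZH,CMT,HayashiSakai}, and their limit as $N\to\infty$ has been investigated
numerically \cite{UVS}.

The known limit theorems for multisolitons concern other regimes. Marchenko's compactness theory
\cite{Marchenko,HMR} and the infinite-soliton limits of Gesztesy, Karwowski and Zhao \cite{GKZ}
require the binding energies $\kappa_j^2$ to stay bounded, whereas here $\kappa_1^2\to\infty$.
The semiclassical theory of Lax and Levermore \cite{LaxLevermore} does treat deep wells, but it
measures the error relative to the depth of the well. In \eqref{eq:VE} two terms of size $E$ have
to cancel up to $V+o(1)$.

\subsection{The results}
Write $\delta_n:=E_{n+1}-E_n$ for the level spacings and $K:=\sqrt E$. We prove the following.
\begin{enumerate}
\item \textbf{Reconstruction of every potential (Theorem~\ref{thm:I}).} For every even confining
potential, $\int_0^xV_E\to\int_0^xV$ locally uniformly as $E\to\infty$, and
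\begin{equation}\label{eq:intro-mean}
V(x)=\lim_{E\to\infty}\frac12\Bigl[V_E\Bigl(x+\frac{\pi}{4\sqrt E}\Bigr)
+V_E\Bigl(x-\frac{\pi}{4\sqrt E}\Bigr)\Bigr]
\end{equation}
at every Lebesgue point of $V$. If $V$ is continuous, the limit is locally uniform. No condition
is imposed on the growth of $V$ or on the thresholds.
\item \textbf{The error of $V_E$ (Theorem~\ref{thm:II}).} Let $V\in L^p_\loc$ for some $p>1$, and
let $\delta_n/\delta_{n-1}=1+o(E_n^{-1/2})$. On a bounded interval, $V_E$ differs from the partial
Fourier integral of $V$ over the frequencies up to $2K$ by
\[
(-1)^N\bigl[d_E\cos2Kx-w_E\,x\sin2Kx\bigr]+o(1+|d_E|+w_E),
\]
where
\begin{equation}\label{eq:dw}
d_E:=E-\frac{E_N+E_{N+1}}2,\qquad w_E:=\frac{\delta_N^2}{8\sqrt E}.
\end{equation}
The midpoint rule is thus the rule that removes the first term. No rule removes the second.
\item \textbf{The critical growth (Theorem~\ref{thm:III}).} If
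$\liminf_{x\to\infty}V(x)/x^4>0$, then no choice of one threshold for each $N$ makes $V_E$
converge to $V$ in $L^1_\loc$. Let $V$ be locally H\"older continuous and regular at infinity
(Definition~\ref{def:regular}); this covers all powers $|x|^\nu$ and all even confining
polynomials. Then the midpoint rule gives locally uniform convergence if and only if
$V(x)=o(x^4)$, and the dressing rule if and only if $V(x)=o(x^2)$.
\item \textbf{Power laws (Corollary~\ref{cor:power}).} For $V=|x|^\nu$ the midpoint approximations
converge locally uniformly if $\nu<4$, and they diverge at every $x\neq0$ if $\nu\ge4$. For
$\nu=4$ the error oscillates with the limiting amplitude
$4\pi^3\Gamma(1/4)^{-4}|x|\approx0.718\,|x|$.
\end{enumerate}
In particular, the convergence observed in \cite{TQR1} for the linear and the harmonic potential
does take place, and it does not extend to all confining potentials.

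All four results come from one fact. The potential $V$ is a nonlinear Fourier transform of the
sign $(-1)^{N(\lambda)}$, the parity of the number of levels below $\lambda$, and $V_E$ is the
same transform of this sign cut off at $\lambda=E$. The sign is $1-2\xi$, where $\xi$ is the Krein
function whose role in trace formulas was established by Gesztesy and Simon \cite{GS-xi}. We
control the nonlinear part of the transform by a Riccati equation for the reflection coefficient,
as in layer stripping \cite{SWG} and in Simon's theory of the $A$-function \cite{Simon}. The
two-point mean in \eqref{eq:intro-mean} is Rogosinski's summation method for Fourier series
\cite{Rogosinski}.

\subsection{Organization}
Section~\ref{sec:prelim} computes the Weyl functions of $V$ and $V_E$ and lists the facts about
Fourier and Laplace integrals that we use. Section~\ref{sec:reduction} expresses both potentials
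through the sine transform of the parity function. Section~\ref{sec:linear} analyses the cutoff
and bounds the nonlinear terms. Theorems~\ref{thm:I}, \ref{thm:II} and~\ref{thm:III} are proved in
Sections~\ref{sec:I}, \ref{sec:II} and~\ref{sec:III}, and Section~\ref{sec:discussion} contains
comments and open problems. The estimate for the level spacings of a regular potential is proved
in Appendix~\ref{app:WKB}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The parity function and the Weyl functions}
The \emph{parity function} of $V$ is the odd function $s$ on $\R$ with
\[
s(k):=(-1)^{N(k^2)}\quad(k>0),\qquad N(\lambda):=\#\{n:\ E_n<\lambda\}.
\]
Let $U$ be one of the potentials $V$, $V_E$. Its Weyl function is $m_U(z):=\psi'(0)/\psi(0)$,
where $\psi\neq0$ solves $-\psi''+U\psi=z\psi$ and is square integrable at $+\infty$. We use
standard Weyl and oscillation theory \cite[Chapter~9]{Teschl} without further comment. Put
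\[
u_U(\kappa):=\frac12\log\frac{-m_U(-\kappa^2)}{\kappa}\qquad(\kappa>0).
\]
Part (a) of the next lemma is a form of the product formulas of \cite{SKRQT}.

\begin{lemma}\label{lem:weyl}
\begin{enumerate}
\item[(a)] $V_E$ is smooth, even and bounded, $-d^2/dx^2+V_E\ge E_1$, and
\begin{equation}\label{eq:uE}
u_{V_E}(\kappa)=\frac12\int_0^Ks(k)\,\frac{k}{k^2+\kappa^2}\,dk .
\end{equation}
\item[(b)] For the potential $V$ itself,
\begin{equation}\label{eq:uV}
u_V(\kappa)=u_V(1)+\frac12\int_0^\infty s(k)\Bigl(\frac{k}{k^2+\kappa^2}-\frac{k}{k^2+1}\Bigr)dk .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $q_j:=\kappa_{N+1-j}$, so that $0<q_1<\dots<q_N$. Let $W_0:=1$, and let $W_j$ be the
Wronskian of the functions $e^{q_lx}+(-1)^{l-1}e^{-q_lx}$, $1\le l\le j$. By multilinearity and
Vandermonde's formula,
\[
W_j=\sum_{\sg\in\{\pm1\}^j}\prod_l\sg_l^{\,l-1}\prod_{i<l}(\sg_lq_l-\sg_iq_i)\,e^{x\sum_l\sg_lq_l}
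=\sum_{\sg\in\{\pm1\}^j}\prod_{i<l}(q_l-\sg_i\sg_lq_i)\,e^{x\sum_l\sg_lq_l}.
\]
Thus $W_N=\tau_E$, and each $W_j$ is an even sum of exponentials with positive coefficients. The
function $\alpha_j:=(\log(W_j/W_{j-1}))'$ is therefore odd and bounded together with all its
derivatives. Let $U_j:=E-2(\log W_j)''$. By Crum's theorem \cite{Crum},
\[
U_{j-1}-E_{N+1-j}=\alpha_j^2+\alpha_j',\qquad U_j-E_{N+1-j}=\alpha_j^2-\alpha_j',
\]
and $\psi\mapsto\psi'-\alpha_j\psi$ maps solutions for $U_{j-1}$ to solutions for $U_j$ at the same
energy. The second identity with $j=N$ gives the lower bound $E_1$. Starting from
$\psi_0=\exp(-x\sqrt{E+\kappa^2})$, we obtain exponentially decaying solutions
$\psi_j=\psi_{j-1}'-\alpha_j\psi_{j-1}$ at the energy $-\kappa^2$, with
\[
\psi_j(0)=\psi_{j-1}'(0),\qquad\psi_j'(0)=(E_{N+1-j}+\kappa^2)\,\psi_{j-1}(0).
\]
Hence $m_{U_j}m_{U_{j-1}}=E_{N+1-j}+\kappa^2$ at $z=-\kappa^2$, and
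\[
\log\frac{-m_{V_E}(-\kappa^2)}{\kappa}
=\sum_{n=1}^N(-1)^{n-1}\log(E_n+\kappa^2)+\frac{(-1)^N}2\log(E+\kappa^2)-\log\kappa
=\frac12\int_0^E\frac{(-1)^{N(\lambda)}}{\lambda+\kappa^2}\,d\lambda .
\]
The substitution $\lambda=k^2$ gives \eqref{eq:uE}.

(b) The function $-1/m_V$ is a meromorphic Herglotz function. It is positive on $(-\infty,E_1)$,
with simple poles at $E_1,E_3,\dots$ and simple zeros at $E_2,E_4,\dots$. Its argument on the real
axis is therefore $\pi\xi(\lambda)$ with $\xi=\frac12(1-(-1)^{N(\lambda)})$. The exponential
representation of Herglotz functions \cite{AronszajnDonoghue} gives
\[
\log\frac{m_V(-1)}{m_V(-\kappa^2)}=\int_0^\infty\xi(\lambda)
\Bigl(\frac1{\lambda+\kappa^2}-\frac1{\lambda+1}\Bigr)d\lambda .
\]
The constant part $\frac12$ of $\xi$ contributes $-\log\kappa$, and \eqref{eq:uV} follows.
\end{proof}

\subsection{Partial Fourier integrals and two-point means}
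We always write $h:=\pi/(4K)$, and we put
\[
D_Kf(x):=\int_\R f(y)\,\frac{\sin2K(x-y)}{\pi(x-y)}\,dy,\qquad
R_Kf(x):=\frac{f(x+h)+f(x-h)}2 .
\]
Thus $D_K$ retains the exponentials $e^{2ikx}$ with $|k|<K$.

\begin{lemma}\label{lem:fourier}
Let $f\in L^1(\R)$ have compact support, and let $K\to\infty$.
\begin{enumerate}
\item[(a)] $\|D_Kf\|_\infty\le2K\|f\|_1/\pi$. If $f$ is absolutely continuous or H\"older
continuous, then $D_Kf\to f$ uniformly. If $f\in L^p$ with $1<p<\infty$, then $D_Kf\to f$ in $L^p$
and almost everywhere.
\item[(b)] $R_KD_Kf\to f$ in $L^1$ and at every Lebesgue point of $f$. The convergence is uniform
if $f$ is continuous.
\item[(c)] For every bounded interval $I$ of positive length there is $c>0$ such that, for all
large $K$ and all real $A,B$,
\[
\int_I\bigl|\Re\bigl(e^{2iKx}(A+iBx)\bigr)\bigr|\,dx\ge c\,(|A|+|B|).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) the bound is immediate, and the other statements are the theorems of Jordan,
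Dini--Lipschitz, M.~Riesz and Carleson--Hunt \cite{Zygmund,Grafakos}. Part (b) is Rogosinski's
theorem for integrals. The operator $R_KD_K$ is the convolution with
\[
\rho_K(x)=\frac{h\cos2Kx}{\pi(h^2-x^2)}=K\rho_1(Kx),
\]
where $|\rho_1(x)|\le C/(1+x^2)$, and $\int\rho_1=1$ because the multiplier $\cos2kh$ equals $1$ at
$k=0$. So $\rho_K$ is an approximate identity with an integrable, radially decreasing majorant.
For (c), the square of the integrand has the integral $\frac12\int_I(A^2+B^2x^2)\,dx+o(A^2+B^2)$,
while the integrand itself is at most $C(|A|+|B|)$.
\end{proof}

\subsection{Convolution series}
From now on $\ell>0$ is an arbitrary fixed length. For functions on $[x,\ell]$ we write
\[
(f\star_xg)(t):=\int_x^tf(r)\,g(t+x-r)\,dr,\qquad f*g:=f\star_0g,\qquad
\Lap f(\kappa):=\int_0^\ell f(t)\,e^{-2\kappa t}\,dt .
\]
We need the classical uniqueness theorem (see \cite[Appendix~2]{Simon}): for $f\in L^1(0,\ell)$,
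\begin{equation}\label{eq:laplace-unique}
\Lap f(\kappa)=O(e^{-2\kappa\ell})\ \text{ as }\kappa\to+\infty\quad\Longrightarrow\quad f=0 .
\end{equation}
Let $F(z)=\sum_{j\ge1}F_jz^j$ have a positive radius of convergence. For $f\in C[0,\ell]$ put
$F_*(f):=\sum_jF_jf^{*j}$. Since $|f^{*j}(t)|\le\|f\|_\infty^j\,t^{j-1}/(j-1)!$, the series
converges uniformly, and $F_*$ is Lipschitz continuous on bounded subsets of $C[0,\ell]$. If $f$ is
extended by zero, the same series defines a function of at most exponential growth on
$[0,\infty)$, whose Laplace transform is $F(\Lap f)$ for large $\kappa$. Therefore
\begin{equation}\label{eq:laplace-series}
\Lap F_*(f)=F(\Lap f)+O(e^{-2\kappa\ell}).
\end{equation}
By \eqref{eq:laplace-unique} and \eqref{eq:laplace-series}, the maps $\tanh_*$ and $\artanh_*$ are
inverse to each other.

\section{Reduction to the sine transform of the parity function}\label{sec:reduction}

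\subsection{A Volterra equation}
Let $U$ be $V$ or $V_E$, and let $\varphi$ solve $\varphi''=U\varphi$ with $\varphi(0)=1$ and
$\varphi'(0)=0$. Since $0$ lies below the spectrum, the even function $\varphi$ is positive. Hence
$a:=\varphi'/\varphi$ is locally absolutely continuous, and
\begin{equation}\label{eq:miura}
U=a'+a^2,\qquad a(0)=0 .
\end{equation}
Let $\Tri:=\{(x,t):0\le x\le t\le\ell\}$. For a function $b$ on $\Tri$ we write
$b_x:=b(x,\cdot)$; the subscript never denotes a derivative.

\begin{lemma}\label{lem:volterra}
There is a continuous function $b$ on $\Tri$ such that
\begin{equation}\label{eq:b}
b_x(t)=b_0(t)+\int_0^xa(y)\,(b_y\star_yb_y)(t)\,dy,\qquad b_x(x)=a(x).
\end{equation}
Each $b_x$ is absolutely continuous. With $c_x:=\partial_tb_x$, the function $c_x(t)-a'(t)$ is
continuous on $\Tri$ and vanishes for $x=t$, and
\begin{equation}\label{eq:c}
c_x(t)=c_0(t)+\int_0^xa(y)\bigl[a(y)b_y(t)+(b_y\star_yc_y)(t)\bigr]dy .
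\end{equation}
In particular, for almost every $t\in[0,\ell]$,
\begin{equation}\label{eq:U}
U(t)=c_0(t)+a(t)^2+\int_0^ta(y)\bigl[a(y)b_y(t)+(b_y\star_yc_y)(t)\bigr]dy .
\end{equation}
\end{lemma}

\begin{proof}
On $C(\Tri)$ consider the norm $\|f\|_\mu:=\max e^{-\mu(t-x)}|f(x,t)|$ and the bilinear map
\[
\mathcal B(f,g)(x,t):=\int_x^ta(y)\,(f_y\star_yg_y)(t)\,dy .
\]
Then $\|\mathcal B(f,g)\|_\mu\le\ell\|a\|_\infty\|f\|_\mu\|g\|_\mu/\mu$. For large $\mu$ the map
$b\mapsto a(t)-\mathcal B(b,b)$ is therefore a contraction of the ball of radius $\|a\|_\infty+1$.
Its fixed point $b$ satisfies \eqref{eq:b}, and $\mathcal B(b,\cdot)$ has norm less than one.
Consequently there is $e\in C(\Tri)$ with
\[
e(x,t)=\int_x^ta(y)\bigl[a(y)b_y(t)+(b_y\star_ya')(t)\bigr]dy-\mathcal B(b,e)(x,t),
\]
the first term on the right being continuous. The function $c_x(t):=a'(t)-e(x,t)$ then satisfies
\begin{equation}\label{eq:c-back}
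c_x(t)=a'(t)-\int_x^ta(y)\bigl[a(y)b_y(t)+(b_y\star_yc_y)(t)\bigr]dy .
\end{equation}
Put $\hat b_x(t):=a(x)+\int_x^tc_x$. The bracket in \eqref{eq:c-back} is
$\partial_t(b_y\star_y\hat b_y)(t)$, so integration in $t$ gives
$\hat b=a(t)-\mathcal B(b,\hat b)$. Thus $\hat b-b=-\mathcal B(b,\hat b-b)$, which forces
$\hat b=b$ and $c=\partial_tb$. Now \eqref{eq:c} and \eqref{eq:U} follow from \eqref{eq:c-back} and
\eqref{eq:miura}.
\end{proof}

\begin{lemma}\label{lem:riccati}
$\tanh u_U(\kappa)=\Lap b_0(\kappa)+O(e^{-2\kappa\ell})$ as $\kappa\to+\infty$.
\end{lemma}

\begin{proof}
Let $\psi$ be the solution at the energy $-\kappa^2$ that is square integrable at $+\infty$. It
has no zeros, and we take $\psi>0$. The Wronskian $\varphi\psi'-\varphi'\psi$ has the derivative
$\kappa^2\varphi\psi>0$. If it were nonnegative at some point, then $\psi/\varphi$ would increase
from that point on, and $\varphi$ would be an eigenfunction with eigenvalue $0$. So the Wronskian
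is negative, that is, $v:=(a-\psi'/\psi)/\kappa>0$. By \eqref{eq:miura},
$v'=\kappa(v^2-1)-2av$. Hence $\varrho:=(v-1)/(v+1)$ satisfies
\[
\varrho'=2\kappa\varrho-a(1-\varrho^2),\qquad|\varrho|<1,\qquad\varrho(0)=\tanh u_U(\kappa).
\]
Put $\varrho_1(x):=\int_x^\ell b_x(t)e^{-2\kappa(t-x)}dt$. Then
\[
\varrho_1(x)^2=\int_x^\ell(b_x\star_xb_x)(t)\,e^{-2\kappa(t-x)}dt+O(e^{-2\kappa(\ell-x)}),
\]
and \eqref{eq:b} gives $\varrho_1'=2\kappa\varrho_1-a(1-\varrho_1^2)+O(e^{-2\kappa(\ell-x)})$. The
function $g:=e^{2\kappa(\ell-x)}(\varrho-\varrho_1)$ therefore satisfies
$g'=a(\varrho+\varrho_1)g+O(1)$ and $|g(\ell)|<1$. By Gronwall's inequality $g(0)=O(1)$, which is
the claim.
\end{proof}

\subsection{The sine transforms}
Put
\begin{equation}\label{eq:PsiK}
\Psi_K(t):=\int_0^Ks(k)\sin2kt\,dk,\qquad
S_K(t):=\Psi_K'(t)=\int_0^E(-1)^{N(\lambda)}\cos(2t\sqrt\lambda)\,d\lambda .
\end{equation}
Let $\Psi:=\int_0^\infty s(k)\sin2kt\,dk$, an odd tempered distribution on $\R$, and let
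$S:=\Psi'$. Finally put $\Phi(z):=z^{-1}\tanh z-1$.

\begin{proposition}\label{prop:reduction}
\begin{enumerate}
\item[(a)] For $U=V_E$ one has $b_0=\Psi_K+\Gamma_K*\Psi_K$ and $c_0=S_K+\Gamma_K*S_K$ on
$[0,\ell]$, where $\Gamma_K:=\Phi_*(\Psi_K)$.
\item[(b)] $\Psi$ is a locally absolutely continuous function on $\R$. For $U=V$ one has
$b_0=\Psi+\Gamma*\Psi$ and $c_0=S+\Gamma*S$ on $[0,\ell]$, where $\Gamma:=\Phi_*(\Psi)$ is of class
$C^1$ and $\Gamma(0)=0$.
\item[(c)] $G:=V-S$ is (almost everywhere equal to) a locally absolutely continuous function on
$\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Xi:=\artanh_*(b_0)$, so that $b_0=\Xi+\Phi_*(\Xi)*\Xi$. The function $\Xi$ is the sum of $b_0$
and the convolution of $b_0$ with a continuous function. Hence it is absolutely continuous, and
$\Xi(0)=a(0)=0$. By Lemma~\ref{lem:riccati} and \eqref{eq:laplace-series},
\begin{equation}\label{eq:u-Xi}
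u_U=\Lap\Xi+O(e^{-2\kappa\ell}).
\end{equation}
We shall use the identity $\int_0^\infty e^{-2\kappa t}\sin2kt\,dt=\frac12k/(k^2+\kappa^2)$.

(a) By \eqref{eq:uE}, $u_{V_E}=\int_0^\infty e^{-2\kappa t}\Psi_K(t)\,dt$, and $\Psi_K$ is bounded.
So \eqref{eq:u-Xi} and \eqref{eq:laplace-unique} give $\Xi=\Psi_K$. The formula for $c_0$ follows
by differentiation.

(b) Extend $\Xi$ to an odd function that vanishes outside $[-\ell,\ell]$. Then
$\Xi=\int_0^\infty s_1(k)\sin2kt\,dk$ with $s_1\in L^2\cap L^\infty$, and Parseval's formula gives
$\Lap\Xi=\frac12\int_0^\infty s_1(k)\,k(k^2+\kappa^2)^{-1}dk$. Consider the bounded, continuous and
odd function
\[
g(t):=\int_0^\infty\bigl(s(k)-s_1(k)\bigr)\frac{\sin2kt}{k^2+1}\,dk .
\]
By \eqref{eq:uV} there is a constant $C_0$ with
\[
u_V-\Lap\Xi=C_0+(1-\kappa^2)\int_0^\infty e^{-2\kappa t}g(t)\,dt
=(1-\kappa^2)\int_0^\infty e^{-2\kappa t}\bigl(g(t)-2C_0\sinh2t\bigr)dt\qquad(\kappa>1).
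\]
By \eqref{eq:u-Xi} and \eqref{eq:laplace-unique}, $g=2C_0\sinh2t$ on $[0,\ell]$, and hence on
$[-\ell,\ell]$. Therefore $\Psi-\Xi=g-\frac14g''$ vanishes on $(-\ell,\ell)$ as a distribution.
Since $\ell$ is arbitrary, $\Psi$ is locally absolutely continuous, and the formulas for $b_0$ and
$c_0$ follow as in (a). Because $\Phi(z)=O(z^2)$, the function $\Gamma$ is the convolution of $\Psi$
with a continuous function. So $\Gamma\in C^1$ and $\Gamma(0)=0$.

(c) Since $G$ is even, it suffices to consider $[0,\ell]$. In \eqref{eq:U}, the terms
$c_0-S=\Gamma*S$ and $a^2$ are absolutely continuous. For fixed $y$ the integrand in \eqref{eq:U}
is an absolutely continuous function of $t\in[y,\ell]$. It equals $a(y)^3$ at $t=y$, and its
derivative $a(y)[2a(y)c_y+c_y\star_yc_y]$ is bounded in $L^1(y,\ell)$ uniformly in $y$. By Fubini's
theorem the integral is absolutely continuous as well.
\end{proof}

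\section{The cutoff and the nonlinear terms}\label{sec:linear}

\subsection{Localization}
The function $S_K$ is a partial Fourier integral of $S$. But $S$ is not integrable at infinity,
and Riemann's localization principle can fail for it. We compute the defect. Fix a real even
$\chi\in C_c^\infty(\R)$ with $\chi=1$ near $[-\ell,\ell]$. Put
$\hat\chi(p):=\pi^{-1}\int\chi(y)e^{2ipy}dy$, so that $\int\hat\chi(p)e^{-2ipt}dp=1$ for
$|t|\le\ell$. For $|t|\le\ell$ define
\begin{equation}\label{eq:Omega}
\Omega(p,t):=e^{2ipt}\Bigl(\mathbf 1_{p<0}-\int_p^\infty\hat\chi(q)\,e^{-2iqt}\,dq\Bigr).
\end{equation}
For $p<0$ the bracket equals $\int_{-\infty}^p\hat\chi(q)e^{-2iqt}dq$. Hence, for $p\ne0$, the
function $\Omega$ and all its derivatives are bounded and decay faster than any power of $|p|$,
uniformly in $t$. Moreover $\Omega(-p,t)=-\overline{\Omega(p,t)}$, and
$\Omega-e^{2ipt}\mathbf 1_{p<0}$ is smooth. Put
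\[
\beta_K(t):=\int_\R s(K+p)\,\Omega(p,t)\,dp,\qquad
\gamma_K(t):=\int_\R2(K+p)\,s(K+p)\,\Omega(p,t)\,dp .
\]

\begin{lemma}\label{lem:localization}
For $|t|\le\ell$,
\begin{equation}\label{eq:localization}
\Psi_K=D_K(\chi\Psi)+\Im\bigl(e^{2iKt}\beta_K\bigr),\qquad
S_K=D_K(\chi S)+\Re\bigl(e^{2iKt}\gamma_K\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $T=\int_\R g(k)e^{2ikt}dk$ in the sense of distributions, where $g$ is polynomially bounded and
$g(-k)=\overline{g(k)}$. We have
$D_K(\chi e^{2ik\cdot})(t)=e^{2ikt}\int_{k-K}^{k+K}\hat\chi(q)e^{-2iqt}dq$. Therefore
\begin{align*}
\int_{-K}^Kg(k)e^{2ikt}dk-D_K(\chi T)(t)
&=\int_\R g(k)\bigl[e^{2iKt}\Omega(k-K,t)-e^{-2iKt}\Omega(k+K,t)\bigr]dk\\
&=2\Re\Bigl(e^{2iKt}\int_\R g(K+p)\,\Omega(p,t)\,dp\Bigr).
\end{align*}
Take $g=s/(2i)$ for $T=\Psi$ and $g=ks(k)$ for $T=S$.
\end{proof}

\begin{lemma}\label{lem:weak}
As $K\to\infty$, $\int s(K+p)f(p)\,dp\to0$ for every $f\in L^1(\R)$. Moreover:
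\begin{enumerate}
\item[(a)] $\eps_K:=\max_{|t|\le\ell}|\Psi_K(t)-\Psi(t)|\to0$;
\item[(b)] $\max_{|t|\le\ell}|S_K(t)|=O(K)$;
\item[(c)] $\max_{|t|\le\ell-h}|R_KS_K(t)-R_KD_K(\chi S)(t)|\to0$;
\item[(d)] $\sqrt{E_{n+1}}-\sqrt{E_n}\to0$, and hence $\delta_n=o(\sqrt{E_n})$, as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f(p)=\int\eta(t)e^{2ipt}dt$ with $\eta\in C_c^\infty(\R)$. Then
$\int s(K+p)f(p)\,dp=2i\int\eta\Psi e^{-2iKt}dt$, which tends to zero by the Riemann--Lebesgue
lemma. Such $f$ are dense in $L^1$ and $|s|\le1$. So the first assertion holds, uniformly for $f$ in
compact subsets of $L^1$. It follows that $\beta_K\to0$ in $C^1[-\ell,\ell]$, and then also
$\gamma_K/K=2\beta_K+O(1/K)\to0$ in $C^1[-\ell,\ell]$.

Parts (a) and (b) now follow from \eqref{eq:localization} and Lemma~\ref{lem:fourier}(a). Since
$e^{\pm2iKh}=\pm i$,
\[
R_K\bigl(e^{2iKt}\gamma_K\bigr)=\tfrac i2\,e^{2iKt}\bigl(\gamma_K(t+h)-\gamma_K(t-h)\bigr)
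=O\bigl(h\|\gamma_K'\|_\infty\bigr)=o(1),
\]
which is (c). If (d) failed, $s$ would be constant on intervals $(K,K+c)$ with a fixed $c>0$ and
arbitrarily large $K$. This contradicts the first assertion for $f=\mathbf 1_{(0,c)}$.
\end{proof}

\subsection{The nonlinear terms}
Define the continuous even function $Y_K$ by
\begin{equation}\label{eq:Y}
V_E=S_K+G+Y_K .
\end{equation}
The functions $S_K$ may be unbounded as $K\to\infty$. The point of the next proposition is that
$Y_K$ is small compared with $S_K$, and that the two-point mean of $Y_K$ is small in any case.

\begin{proposition}\label{prop:nonlinear}
There is a constant $C$ such that, for all large $K$,
\begin{align}
|Y_K(t)|&\le C\eps_K\Bigl(1+\int_0^t|S_K|\Bigr)&&(0\le t\le\ell),\label{eq:Y-size}\\
|Y_K(t)+Y_K(t+2h)|&\le C\eps_K&&(0\le t\le\ell-2h).\label{eq:Y-mean}
\end{align}
\end{proposition}

\begin{proof}
Let $a,b,c$ belong to $V$ and $\tilde a,\tilde b,\tilde c$ to $V_E$. Put $\eta:=\tilde b-b$ and
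$\eps:=\eps_K$. All constants below are independent of $K$.

\emph{Step 1: $\eta=O(\eps)$.} By Proposition~\ref{prop:reduction} and the Lipschitz property of
$\Phi_*$, we have $\Gamma_K-\Gamma=O(\eps)$ and $\eta_0=O(\eps)$ uniformly on $[0,\ell]$. The
function $n(x):=\max_{x\le t\le\ell}|\eta_x(t)|$ is continuous, and $|\tilde a(x)-a(x)|\le n(x)$. As
long as $n\le1$ on $[0,x]$, subtracting the two equations \eqref{eq:b} gives
$n(x)\le n(0)+C\int_0^xn$. Since $\eps\to0$, Gronwall's inequality and continuity give $n=O(\eps)$ on
all of $[0,\ell]$ for large $K$. In particular $\tilde a$ and $\tilde b$ are uniformly bounded, and
\begin{equation}\label{eq:a-conv}
\max_{[0,\ell]}|\tilde a-a|=O(\eps).
\end{equation}

\emph{Step 2: a formula for $Y_K$.} Integration by parts gives
\begin{align*}
\Gamma*(S_K-S)&=\Gamma'*(\Psi_K-\Psi)=O(\eps),\\
\bigl(b_y\star_y(\tilde c_y-c_y)\bigr)(t)&=(c_y\star_y\eta_y)(t)+b_y(y)\eta_y(t)-b_y(t)\eta_y(y)=O(\eps).
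\end{align*}
We subtract the two equations \eqref{eq:U} and insert the formulas for $c_0$ and $\tilde c_0$ from
Proposition~\ref{prop:reduction}. Since $Y_K=(V_E-V)-(S_K-S)$, we obtain
\begin{equation}\label{eq:Y-formula}
Y_K(t)=\bigl((\Gamma_K-\Gamma)*S_K\bigr)(t)+\int_0^t\tilde a(y)\,(\eta_y\star_y\tilde c_y)(t)\,dy+O(\eps),
\end{equation}
uniformly on $[0,\ell]$.

\emph{Step 3: proof of \eqref{eq:Y-size}.} By \eqref{eq:c}, for $x\le r\le t$,
\begin{equation}\label{eq:c-point}
|\tilde c_x(r)|\le|\tilde c_0(r)|+C+C\int_0^x\|\tilde c_y\|_{L^1(y,t)}\,dy .
\end{equation}
Integrating over $r\in[x,t]$ and applying Gronwall's inequality in $x$, we get
\[
\|\tilde c_x\|_{L^1(x,t)}\le C\bigl(1+\|\tilde c_0\|_{L^1(0,t)}\bigr)\le C\Bigl(1+\int_0^t|S_K|\Bigr).
\]
Together with \eqref{eq:Y-formula} this proves \eqref{eq:Y-size}. Together with
\eqref{eq:c-point} and Lemma~\ref{lem:weak}(b) it also shows that $\tilde c=O(K)$ on $\Tri$.

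\emph{Step 4: proof of \eqref{eq:Y-mean}.} Put $Af(t):=f(t)+f(t+2h)$. For a bounded function $g$ on
$[y,\ell]$, where $y\le\ell-2h$, put
\[
[g]_y:=\|Ag\|_{L^1(y,\ell-2h)}+2h\|g\|_\infty .
\]
Splitting the integral that defines $(f\star_yg)(t+2h)$ at $r=t$, we see that
\begin{equation}\label{eq:A-conv}
|A(f\star_yg)(t)|\le\|f\|_\infty\,[g]_y\qquad(y\le t\le\ell-2h).
\end{equation}
We have $[S_K]_0=O(1)$ by Lemma~\ref{lem:weak}(b),(c) and Lemma~\ref{lem:fourier}(b). Hence
$[\tilde c_0]_0=O(1)$ by \eqref{eq:A-conv}. Applying $A$ to \eqref{eq:c}, and using
\eqref{eq:A-conv} and $h\tilde c=O(1)$, we find
$[\tilde c_x]_x\le C+C\int_0^x[\tilde c_y]_y\,dy$. So $[\tilde c_x]_x=O(1)$ uniformly for
$0\le x\le\ell-2h$. Now apply $A$ to \eqref{eq:Y-formula}. The first term gives $O(\eps)$ by
\eqref{eq:A-conv}. The second gives
\[
\int_0^t\tilde a(y)\,A(\eta_y\star_y\tilde c_y)(t)\,dy
+\int_t^{t+2h}\tilde a(y)\,(\eta_y\star_y\tilde c_y)(t+2h)\,dy=O(\eps)+O(h\eps K)=O(\eps).\qedhere
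\]
\end{proof}

\section{Reconstruction of every even confining potential}\label{sec:I}

\begin{theorem}[Theorem~I]\label{thm:I}
Let $V$ be an even confining potential, and let $E\to\infty$ through real values.
\begin{enumerate}
\item[(a)] $\int_0^xV_E\to\int_0^xV$ locally uniformly. For each $n$, the $n$th eigenfunction of
$V_E$ converges in $C^1_\loc(\R)$ to that of $V$, if both are normalized by their Cauchy data at
the origin.
\item[(b)] The means
\[
\frac12\Bigl[V_E\Bigl(x+\frac{\pi}{4\sqrt E}\Bigr)+V_E\Bigl(x-\frac{\pi}{4\sqrt E}\Bigr)\Bigr]
\]
converge to $V(x)$ in $L^1_\loc(\R)$ and at every Lebesgue point of $V$. If $V$ is continuous, they
converge locally uniformly.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By \eqref{eq:miura}, $\int_0^xU=a(x)+\int_0^xa^2$. Moreover $-\psi''+U\psi=z\psi$ is equivalent
to the system $\psi'=a\psi+\psi_1$, $\psi_1'=-z\psi-a\psi_1$. The $n$th eigenfunctions of $V_E$ and
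$V$ have the same energy and the same parity. So both statements follow from \eqref{eq:a-conv} and
Lemma~\ref{lem:weak}(a).

(b) We claim that $R_KY_K\to0$ uniformly on $[-\ell/2,\ell/2]$. For $|x|\ge h$ this follows from
\eqref{eq:Y-mean} and evenness. For $|x|<h$ both points $x\pm h$ lie in $[-2h,2h]$, where
$Y_K=O(\eps_K)$ by \eqref{eq:Y-size} and Lemma~\ref{lem:weak}(b). Next, $G$ is continuous, so both
$R_KG$ and $R_KD_K(\chi G)$ tend to $G$ uniformly on $[-\ell/2,\ell/2]$. Since $V=S+G$, we conclude
from \eqref{eq:Y} and Lemma~\ref{lem:weak}(c) that
\[
R_KV_E-R_KD_K(\chi V)\to0\qquad\text{uniformly on }[-\ell/2,\ell/2].
\]
The assertion follows from Lemma~\ref{lem:fourier}(b), because $\ell$ is arbitrary.
\end{proof}

\begin{remark}\label{rem:origin}
At the origin, \eqref{eq:U} gives the sum rule $V_E(0)=\int_0^E(-1)^{N(\lambda)}d\lambda$. This is a
partial integral of the trace formula of \cite{GS-xi}, and it need not converge: for $V=x^2$ it
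oscillates between $-1$ and $1$. Theorem~\ref{thm:I} shows that it is enough to move the point of
evaluation. For every continuous even confining potential,
$V(0)=\lim_{E\to\infty}V_E(\pi/(4\sqrt E))$.
\end{remark}

\section{The explicit error term}\label{sec:II}

\begin{definition}\label{def:slow}
The spectrum of $V$ is \emph{smoothly spaced} if $\delta_n/\delta_{n-1}=1+o(E_n^{-1/2})$ as
$n\to\infty$.
\end{definition}

\begin{theorem}[Theorem~II]\label{thm:II}
Let $V$ be an even confining potential with a smoothly spaced spectrum, and let $V\in L^p_\loc$ for
some $p>1$. Let $d_E$ and $w_E$ be as in \eqref{eq:dw}. Then, as $E\to\infty$, uniformly for
$|x|\le\ell$,
\begin{equation}\label{eq:main}
V_E(x)=D_K(\chi V)(x)+(-1)^N\bigl[d_E\cos2Kx-w_E\,x\sin2Kx\bigr]+o(1+|d_E|+w_E).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to $\gamma_K$.} We may assume $p<\infty$. Since $\chi S=\chi V-\chi G$ lies
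in $L^p$, Lemma~\ref{lem:fourier}(a) and \eqref{eq:localization} give
$\int_0^\ell|S_K|\le C(1+\|\gamma_K\|_\infty)$. Hence $Y_K=o(1+\|\gamma_K\|_\infty)$ by
\eqref{eq:Y-size}. Also $G=D_K(\chi G)+o(1)$ on $[-\ell,\ell]$, because $\chi G$ is absolutely
continuous. So \eqref{eq:Y} and \eqref{eq:localization} yield
\[
V_E=D_K(\chi V)+\Re\bigl(e^{2iKx}\gamma_K\bigr)+o(1+\|\gamma_K\|_\infty),
\]
and it remains to prove that, uniformly for $|t|\le\ell$,
\begin{equation}\label{eq:gamma}
\gamma_K(t)=(-1)^N(d_E+iw_Et)+o(1+|d_E|+w_E).
\end{equation}
All quantities in \eqref{eq:gamma} are left continuous in $E$, so we may assume that $E$ is not an
eigenvalue.

\emph{Step 2: the spacings.} Put $k_n:=\sqrt{E_n}$ and $p_n:=k_n-K$. Since
$\delta_{n-1}\le2k_n(k_n-k_{n-1})$, smooth spacing gives
\begin{equation}\label{eq:spacing}
|\delta_n-\delta_{n-1}|=o(k_n-k_{n-1}).
\end{equation}
Recall from Lemma~\ref{lem:weak}(d) that $k_n-k_{n-1}\to0$ and $\delta_N=o(K)$. Let $n_0$ be the
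largest index with $k_{n_0}\le K/2$; then $n_0\to\infty$ and $k_{n_0}=K/2+o(1)$. From
\eqref{eq:spacing} we obtain
\begin{equation}\label{eq:spacing-sums}
\delta_n\le C(1+\delta_N)(1+|p_n|)\quad\text{for all }n,\qquad
\sum_{n>n_0}\frac{|\delta_n-\delta_{n-1}|}{(1+|p_n|)^8}=o(1).
\end{equation}

\emph{Step 3: three integrations by parts.} Put $J(\lambda):=\Omega(\sqrt\lambda-K,t)$. By the rapid
decay of $\Omega$,
\[
\gamma_K(t)=\int_{E_{n_0}}^\infty(-1)^{N(\lambda)}J(\lambda)\,d\lambda+o(1).
\]
For $\lambda\ge E_{n_0}$ with $\lambda\ne E$, and for $0\le j\le3$, we have
\begin{equation}\label{eq:J}
|J^{(j)}(\lambda)|\le CK^{-j}\bigl(1+|\sqrt\lambda-K|\bigr)^{-10}.
\end{equation}
Write $[f]:=f(E-)-f(E+)$. By \eqref{eq:Omega}, $[J]=1$, $[J']=it/K$ and $[J'']=O(K^{-2})$. On the
interval $(E_n,E_{n+1})$ put $v:=\lambda-\frac12(E_n+E_{n+1})$ and
\[
P_1:=(-1)^nv,\qquad P_2:=(-1)^n\Bigl(\frac{v^2}2-\frac{\delta_n^2}8\Bigr),\qquad
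P_3:=(-1)^n\Bigl(\frac{v^3}6-\frac{\delta_n^2v}8\Bigr).
\]
On each such interval $P_1'=(-1)^{N(\lambda)}$, $P_2'=P_1$ and $P_3'=P_2$. Because the signs
alternate, the one-sided values at $E_n$ nearly agree: $P_2$ is continuous, and the jumps of $P_1$
and $P_3$ have the moduli $|\delta_n-\delta_{n-1}|/2$ and $|\delta_n^3-\delta_{n-1}^3|/24$.

We integrate by parts three times between consecutive points of the set
$\{E\}\cup\{E_n:n\ge n_0\}$. By \eqref{eq:spacing-sums} and \eqref{eq:J}, the jumps of $P_1$
contribute $o(1)$, those of $P_3$ contribute $o((1+\delta_N)^2/K^2)=o(1)$, and the terms at the
endpoint $E_{n_0}$ are $o(1)$. Hence
\[
\gamma_K(t)=P_1(E)[J]-P_2(E)[J']+P_3(E)[J'']-\int_{E_{n_0}}^\infty P_3J'''\,d\lambda+o(1).
\]
By the same bounds, and because $d\lambda=2k\,dk$, the two terms containing $P_3$ are
$O((1+\delta_N)^3/K^2)$. This is $o(1+w_E)$, since $\delta_N=o(K)$. Finally,
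\[
P_1(E)=(-1)^Nd_E,\qquad-P_2(E)[J']=(-1)^N\,it\Bigl(w_E-\frac{d_E^2}{2K}\Bigr),
\]
and $d_E^2/K\le|d_E|\delta_N/K=o(|d_E|)$. This proves \eqref{eq:gamma}.
\end{proof}

\begin{corollary}\label{cor:criterion}
Under the hypotheses of Theorem~\ref{thm:II}, let $E\to\infty$ along a sequence. The following are
equivalent:
\begin{enumerate}
\item[(a)] $V_E\to V$ in $L^1(I)$ for some bounded interval $I$ of positive length;
\item[(b)] $d_E\to0$ and $w_E\to0$;
\item[(c)] $V_E-D_K(\chi V)\to0$ uniformly on $[-\ell,\ell]$, for every $\ell$ and every associated
cutoff $\chi$.
\end{enumerate}
If they hold and $1<p<\infty$, then $V_E\to V$ in $L^p_\loc$ and almost everywhere. If moreover $V$
is locally H\"older continuous, then $V_E\to V$ locally uniformly.
\end{corollary}

\begin{proof}
The implication (b)$\Rightarrow$(c) is \eqref{eq:main}. The implication (c)$\Rightarrow$(a) and the
last two assertions follow from Lemma~\ref{lem:fourier}(a). Assume (a) and take
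$[-\ell,\ell]\supset I$. Then $V_E-D_K(\chi V)\to0$ in $L^1(I)$. By \eqref{eq:main} and
Lemma~\ref{lem:fourier}(c), $|d_E|+w_E=o(1+|d_E|+w_E)$, which is (b).
\end{proof}

\section{The critical growth and the failure of convergence}\label{sec:III}

\subsection{Regular potentials}
\begin{definition}\label{def:regular}
An even confining potential $V$ is \emph{regular at infinity} if there are $x_0\ge2$ and $C$ such
that $V\in C^3[x_0,\infty)$ and, for $x_0\le x\le y$,
\[
V'(x)>0,\qquad|V''(x)|\le C\,\frac{V'(x)}x,\qquad|V'''(x)|\le C\,\frac{V'(x)}{x^2},\qquad
xV'(x)\le C\,yV'(y).
\]
\end{definition}

Up to additive constants, the class contains $|x|^\nu$ for all $\nu>0$, the potential $\log|x|$, and
all nonconstant even polynomials with a positive leading coefficient. It is closed under the
addition of real even integrable functions with compact support. The following proposition is
proved in Appendix~\ref{app:WKB}.

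\begin{proposition}\label{prop:WKB}
Let $V$ be regular at infinity. Then its spectrum is smoothly spaced, and $xV'(x)=O(V(x))$ as
$x\to\infty$. If $\lambda=V(L)\in[E_n,E_{n+1}]$ with $L\ge x_0$, then uniformly as $n\to\infty$
\begin{equation}\label{eq:delta-asymp}
\delta_n\sim\pi\Bigl(\int_{x_0}^L\frac{dx}{\sqrt{\lambda-V(x)}}\Bigr)^{-1}\asymp\sqrt{\frac{V'(L)}L}\,.
\end{equation}
\end{proposition}

\subsection{Theorem III}
A \emph{threshold rule} is a sequence of thresholds $E^{(N)}\in(E_N,E_{N+1}]$, $N\ge1$. We write
$V^{(N)}$ for the corresponding potentials \eqref{eq:VE}.

\begin{theorem}[Theorem~III]\label{thm:III}
Let $V$ be an even confining potential.
\begin{enumerate}
\item[(a)] Suppose that $V^{(N)}\to V$ in $L^1(-\ell,\ell)$ for some threshold rule and some
$\ell>0$. Then $\delta_N=o(E_N^{1/4})$. This is impossible if
$\liminf_{x\to\infty}V(x)/x^4>0$.
\item[(b)] Let $V$ be regular at infinity, let $V\in L^p_\loc$ with $1<p<\infty$, and let
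$E^{(N)}=E_N+\theta\delta_N$ with a fixed $\theta\in(0,1]$. Then $V^{(N)}\to V$ in $L^p_\loc$ if and
only if, as $x\to\infty$,
\begin{equation}\label{eq:growth}
V(x)=o(x^4)\quad\text{in the case }\theta=\tfrac12,\qquad\qquad
V(x)=o(x^2)\quad\text{in the case }\theta\ne\tfrac12 .
\end{equation}
If \eqref{eq:growth} holds, then also $V^{(N)}\to V$ almost everywhere, and locally uniformly when
$V$ is locally H\"older continuous. If \eqref{eq:growth} fails, there is no interval of positive
length on which $V^{(N)}\to V$ in $L^1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $K$ run through the numbers $K_N:=\sqrt{E^{(N)}}$. By \eqref{eq:Y} and \eqref{eq:Y-size},
\[
\|S_K\|_{L^1(0,\ell)}\le C+C\eps_K\bigl(1+\|S_K\|_{L^1(0,\ell)}\bigr).
\]
So these norms are bounded, $Y_K\to0$ uniformly, and $S_K\to S$ in $L^1(0,\ell)$. In particular
$S_{K_N}-S_{K_{N-1}}\to0$ in $L^1(0,\ell)$.

Put $k_N:=\sqrt{E_N}$, $A_N:=E_N-E^{(N-1)}\ge0$ and $B_N:=E^{(N)}-E_N>0$. Both $A_N$ and $B_N$ are
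$o(k_N)$ by Lemma~\ref{lem:weak}(d). For $E^{(N-1)}\le\lambda\le E^{(N)}$ and $0\le t\le\ell$,
\[
e^{2it\sqrt\lambda}=e^{2ik_Nt}\Bigl(1+it\,\frac{\lambda-E_N}{k_N}
+O\Bigl(\frac{(\lambda-E_N)^2}{k_N^2}\Bigr)\Bigr).
\]
Hence \eqref{eq:PsiK} gives
\begin{align*}
(-1)^{N}\bigl(S_{K_N}-S_{K_{N-1}}\bigr)(t)
&=\int_{E^{(N-1)}}^{E^{(N)}}\sgn(\lambda-E_N)\cos(2t\sqrt\lambda)\,d\lambda\\
&=\Re\Bigl[e^{2ik_Nt}\Bigl(B_N-A_N+it\,\frac{A_N^2+B_N^2}{2k_N}\Bigr)\Bigr]
+o\Bigl(\frac{A_N^2+B_N^2}{k_N}\Bigr).
\end{align*}
By Lemma~\ref{lem:fourier}(c), $(A_N^2+B_N^2)/k_N\to0$. Since $\delta_N=B_N+A_{N+1}$ and
$k_{N+1}\sim k_N$, we obtain $\delta_N=o(E_N^{1/4})$.

This relation implies $E_{N+1}^{3/4}-E_N^{3/4}\to0$, and so $E_N=o(N^{4/3})$. Suppose now that
$V(x)\ge cx^4$ for large $|x|$, with $c>0$. Then $V\ge cx^4-q$ with $q\in L^1(\R)$, and
\[
-\frac{d^2}{dx^2}+V\ge-\frac12\frac{d^2}{dx^2}+cx^4-C
\]
in the sense of forms. By the min--max principle and Weyl's law for the quartic oscillator,
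$E_N\ge c'N^{4/3}$ for large $N$ with some $c'>0$. This is a contradiction.

(b) By Proposition~\ref{prop:WKB}, Corollary~\ref{cor:criterion} applies, and
$d_E=(\theta-\frac12)\delta_N$. For $\theta\ne\frac12$, condition (b) of the corollary therefore
says that $\delta_N\to0$. By \eqref{eq:delta-asymp} this means $V'(x)=o(x)$. For $\theta=\frac12$
the condition says that $\delta_N^2/\sqrt{E_N}\to0$. Since $E_{N+1}\sim E_N$, by
\eqref{eq:delta-asymp} this means $V'(x)=o(x\sqrt{V(x)})$, that is, $(\sqrt V)'=o(x)$. In both cases
the condition implies \eqref{eq:growth} by integration. Conversely, \eqref{eq:growth} implies the
condition because $xV'=O(V)$.
\end{proof}

\subsection{Power laws}
\begin{corollary}\label{cor:power}
Let $V=|x|^\nu$ with $\nu>0$, let $E=\frac12(E_N+E_{N+1})$, and put
$C_\nu:=\frac{\pi^2}8\bigl(\int_0^1(1-y^\nu)^{-1/2}dy\bigr)^{-2}$. Then, locally uniformly,
\[
V_E(x)=|x|^\nu+(-1)^{N+1}C_\nu\,E^{\frac12-\frac2\nu}\,x\sin(2\sqrt E\,x)
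+o\bigl(1+E^{\frac12-\frac2\nu}\bigr).
\]
For $\nu<4$ the approximations converge locally uniformly. For $\nu=4$ one has
$C_4=4\pi^3/\Gamma(1/4)^4$, and the limit points of $V_E(x)-x^4$ fill the interval
$[-C_4|x|,C_4|x|]$. For $\nu>4$ the sequence $V_E(x)$ is unbounded above and below at every $x\ne0$.
\end{corollary}

\begin{proof}
By \eqref{eq:delta-asymp}, $w_E\sim C_\nu E^{1/2-2/\nu}$, and the formula follows from
\eqref{eq:main} and Lemma~\ref{lem:fourier}(a). The value of $C_4$ comes from
$\int_0^1(1-y^4)^{-1/2}dy=\Gamma(1/4)^2/(4\sqrt{2\pi})$. Along the even $N$, and also along the odd
$N$, the numbers $\sqrt E$ increase to infinity with steps tending to zero. So for $x\ne0$ every
point of $[-1,1]$ is a limit point of $\sin(2\sqrt E\,x)$ along both subsequences.
\end{proof}

\begin{example}\label{ex:harmonic}
For $V=x^2$ one has $E_n=2n-1$. The midpoint rule $E=2N$ gives $d_E=0$ and
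$w_E=1/(2\sqrt{2N})$, so $V_E\to x^2$ locally uniformly. The dressing rule $E=2N+1$ gives $d_E=1$
and
\[
V_E(x)=x^2+(-1)^N\cos\bigl(2\sqrt{2N+1}\,x\bigr)+o(1).
\]
Thus the dressing approximations do not converge even for the harmonic oscillator.
\end{example}

\section{Discussion}\label{sec:discussion}

\subsection*{Two sources of error}
Formula \eqref{eq:main} separates a local error from a global one. The local error
$D_K(\chi V)-V$ depends only on the smoothness of $V$ near the point considered. When the
conditions of Corollary~\ref{cor:criterion} hold, the potentials $V_E$ inherit the whole local
behaviour of Fourier integrals, including the Gibbs phenomenon at a jump of a piecewise smooth
$V$. The global error depends only on the position of the threshold in its gap and on the width of
that gap, and hence on $V$ far away. It is present even for polynomial potentials. Both errors
oscillate with the wavelength $\pi/\sqrt E$. The two points in \eqref{eq:intro-mean} are half a
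wavelength apart, which explains why one mean removes both.

\subsection*{Numerical reconstructions}
Example~\ref{ex:harmonic} shows that oscillations of shrinking wavelength and fixed amplitude in a
dressing approximation do not by themselves indicate that the underlying potential is rough. The
two-point mean gives a test that is free of this effect. If a sequence of levels is the spectrum
of an even confining potential, the means converge in $L^1_\loc$, and if that potential is
continuous, they converge locally uniformly. We make no claim here about the existence of such a
potential for the arithmetic or random sequences of \cite{RGC,vZH,UVS}.

\subsection*{Open problems}
(1) The condition $\delta_N=o(E_N^{1/4})$ is necessary for every potential, but we prove that it
is sufficient for the midpoint rule only for smoothly spaced spectra. It would be interesting to
treat wells with high interior barriers, whose levels can come in close pairs.
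(2) For smooth $V$, find the rate of convergence of the two-point means, and determine how fast
the interval of approximation may grow with $E$.
(3) In the radial version of the method \cite{TQR2}, the data are the odd-parity levels together
with their norming constants, and the even-parity levels of the approximation change with $N$.
That scheme is not a cutoff of the parity function, and our theorems do not cover it.

\appendix
\section{Proof of Proposition~\ref{prop:WKB}}\label{app:WKB}

Let $\lambda=k^2$ be large, let $L\ge x_0$ be given by $V(L)=\lambda$, and put
\[
f:=V-\lambda,\qquad Z:=LV'(L),\qquad\Lambda:=L\sqrt Z,\qquad
I(\lambda):=\int_{x_0}^L\sqrt{\lambda-V(x)}\,dx .
\]
The letters $c$ and $C$ denote positive constants independent of $\lambda$.

\subsection{Elementary bounds}
The bound on $V''$ shows that $V'(x)\asymp V'(y)$ for $x_0\le x\le y\le4x$. The last condition of
Definition~\ref{def:regular} gives $Z\ge c$, and $xV'(x)\le CZ$ for $x_0\le x\le L$. Hence
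$|V(x)|\le CZ\log x$ for these $x$. It follows that
\begin{equation}\label{eq:f-outer}
|f(x)|\ge c\max\bigl(Z,\ xV'(x)\bigr)\qquad\text{for }x\in[x_0,L/2]\cup[2L,\infty),
\end{equation}
and that
\begin{equation}\label{eq:k-bounds}
cZ\le k^2\le CZ\log L,\qquad\frac1\Lambda=o\Bigl(\frac1k\Bigr),\qquad
\frac{k^2}{|f(x)|}=1+\frac{V(x)}{|f(x)|}\le C\log x\quad(x_0\le x\le L/2).
\end{equation}
The first inequality in \eqref{eq:k-bounds} is the assertion $xV'=O(V)$.

\subsection{The phase at the origin}
Define the increasing function $\zeta$ on $[x_0,\infty)$ by $\zeta\zeta'^2=f$ and $\zeta(L)=0$, so
that $\frac23|\zeta(x)|^{3/2}=\bigl|\int_L^x|f|^{1/2}\bigr|$. Put
\[
\mathcal V:=\int_{x_0}^\infty|\zeta|^{-1/2}\,\bigl|\zeta'^{-1/2}(\zeta'^{-1/2})''\bigr|\,dx .
\]
We use Olver's turning point theorem \cite[Chapter~11, Theorem~3.1]{Olver} in the following form.
Suppose that $f(x)/(x-L)$ is positive and of class $C^2$, and that $\mathcal V\le1$. Then
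$\psi''=f\psi$ has a solution $\psi=\zeta'^{-1/2}(\Ai(\zeta)+\epsilon)$ such that, with an absolute
constant $C$,
\[
|\epsilon|\le C\mathcal V\Ai(\zeta)\quad(\zeta\ge0),\qquad
|\epsilon|\le C\mathcal V|\zeta|^{-1/4},\quad|\epsilon'|\le C\mathcal V\zeta'|\zeta|^{1/4}\quad(\zeta\le-1).
\]

We claim that $\mathcal V=o(1/k)$. On $[L/2,2L]$ write $x=Ly$ and $f=Z(y-1)v(y)$. The functions $v$
are bounded in $C^2[\frac12,2]$ and bounded below by a positive constant. We have
$\zeta=\Lambda^{2/3}z(y)$ with
\[
z(y)=(y-1)\Bigl(\frac32\int_0^1\sqrt{r\,v(1+r(y-1))}\,dr\Bigr)^{2/3}.
\]
So $|z|\asymp|y-1|$, and $z'^2=(y-1)v/z$ is also bounded in $C^2$ and bounded below. By scaling,
the interval $[L/2,2L]$ contributes $O(1/\Lambda)$ to $\mathcal V$.

Outside this interval, the chain rule for the Schwarzian derivative and \eqref{eq:f-outer} bound
the integrand by
\[
\bigl||f|^{-1/4}(|f|^{-1/4})''\bigr|+\frac5{16}\,\frac{\zeta'}{|\zeta|^{5/2}}
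\le\frac{C}{x^2|f|^{1/2}}\cdot\frac{xV'}{|f|}+\frac5{16}\,\frac{\zeta'}{|\zeta|^{5/2}} .
\]
The last term contributes $O(1/\Lambda)$, since $|\zeta|\ge c\Lambda^{2/3}$ there. The first term
contributes $O(1/\Lambda)$ on $[2L,\infty)$. On $[x_0,L/2]$, the first term multiplied by $k$ is at
most $Cx^{-2}\sqrt{\log x}$ by \eqref{eq:f-outer} and \eqref{eq:k-bounds}, and it tends to zero for
each fixed $x$. By dominated convergence its integral is $o(1/k)$. This proves the claim.

Olver's solution $\psi$ decays exponentially at $+\infty$. At $x=x_0$ we have
$\frac23|\zeta|^{3/2}=I\ge c\Lambda$, $|f|^{1/2}=k(1+O(k^{-2}))$ and
\[
\frac{\zeta''}{\zeta'}=\frac12\Bigl(\frac{f'}f-\frac{\zeta'}\zeta\Bigr)=O(k^{-2})+O(k/I)=o(1).
\]
The asymptotic formulas for $\Ai$ and $\Ai'$ on the negative axis therefore give
\[
\sqrt{\pi k}\,\psi(x_0)=\cos\Bigl(I-\frac\pi4\Bigr)+o\Bigl(\frac1k\Bigr),\qquad
\sqrt{\frac\pi k}\,\psi'(x_0)=\sin\Bigl(I-\frac\pi4\Bigr)+o\Bigl(\frac1k\Bigr).
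\]
Continue $\psi$ to $[0,x_0]$ and define the Pr\"ufer angle $\vartheta$ by
$\psi'/\psi=k\tan\vartheta$. Then $\vartheta'=-k+k^{-1}V\cos^2\vartheta$. So
$\vartheta(x)=\vartheta(x_0)+k(x_0-x)+O(1/k)$, and $\int_0^{x_0}V\cos2\vartheta\,dx\to0$ by the
Riemann--Lebesgue lemma. Modulo $\pi$ we obtain
\begin{equation}\label{eq:phase}
\vartheta(0,\lambda)=\Theta(\lambda)+o\Bigl(\frac1k\Bigr),\qquad
\Theta(\lambda):=I(\lambda)-\frac\pi4+kx_0-\frac1{2k}\int_0^{x_0}V\,dx .
\end{equation}
For large $\lambda$, the branch of $\vartheta(0,\lambda)$ for which \eqref{eq:phase} holds exactly is
continuous. We have $k\tan\vartheta(0,\lambda)=m_V(\lambda)$, and $m_V$ is a meromorphic Herglotz
function. Hence $\vartheta(0,\lambda)$ meets the multiples of $\pi/2$ exactly at the eigenvalues, and
it crosses each of them upwards. Therefore
\begin{equation}\label{eq:quantization}
\Theta(E_{n+1})-\Theta(E_n)=\frac\pi2+o(E_n^{-1/2}).
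\end{equation}

\subsection{The spacings}
By \eqref{eq:f-outer}, and because $\lambda-V(x)\asymp V'(L)(L-x)$ on $[L/2,L]$,
\[
I'(\lambda)=\frac12\int_{x_0}^L\frac{dx}{\sqrt{\lambda-V}}\asymp\frac L{\sqrt Z}\,.
\]
For a fixed $x_1\in(x_0,L)$, an integration by parts gives
\[
2I'(\lambda)=\int_{x_0}^{x_1}\frac{dx}{\sqrt{\lambda-V}}+\frac{2\sqrt{\lambda-V(x_1)}}{V'(x_1)}
-2\int_{x_1}^L\sqrt{\lambda-V}\,\frac{V''}{V'^2}\,dx .
\]
Differentiating in $\lambda$ and then setting $x_1=L/2$, we find $I''=O(LZ^{-3/2})$. The other
terms of $\Theta$ have first derivatives $O(k^{-1})=O(Z^{-1/2})$ and second derivatives
$O(k^{-3})=O(Z^{-3/2})$. So $\Theta'\sim I'$ and $\Theta''=O(LZ^{-3/2})$. The function
$\delta(\lambda):=\pi/(2\Theta'(\lambda))$ therefore satisfies
\begin{equation}\label{eq:delta-fn}
\delta(\lambda)\asymp\frac{\sqrt Z}L=o(k),\qquad\delta'(\lambda)=O\Bigl(\frac1\Lambda\Bigr)=o\Bigl(\frac1k\Bigr).
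\end{equation}
By \eqref{eq:quantization} and the mean value theorem,
$\delta_n=\delta(\lambda_n)(1+o(E_n^{-1/2}))$ for some $\lambda_n\in(E_n,E_{n+1})$. In particular
$E_{n+1}\sim E_n$. Since $\lambda_n-\lambda_{n-1}\le\delta_n+\delta_{n-1}$, the bound on $\delta'$ in
\eqref{eq:delta-fn} gives
\[
|\delta_n-\delta_{n-1}|=o(E_n^{-1/2})\,(\delta_n+\delta_{n-1}).
\]
So the spectrum is smoothly spaced. The same bound gives $\delta(\lambda)\sim\delta_n$ uniformly for
$\lambda\in[E_n,E_{n+1}]$, which is \eqref{eq:delta-asymp}. \qed

\end{document}
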